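\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sk}[1]{\left\langle{#1}\right\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\begin{center}
{\LARGE Restricting the vertex-reinforced jump process,\\[2mm] one vertex at a time}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Disertori, Merkl, and Rolles showed that a vertex-reinforced jump process on a
finite graph, observed only on a subset of the vertices, is a mixture of
vertex-reinforced jump processes with explicit random weights. We give a short
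proof that starts from the jump rates and relies on no earlier result about
the process or its mixing measure. A one-dimensional integral and a scalar
geometric series remove a single vertex from the density of a path, and the
theorem follows by induction.%
\footnote{MSC2020 subject classifications: Primary 60K35; secondary 60K37.}
\end{abstract}

\section{Models and Results}

\subsection{Motivation}

The class of vertex-reinforced jump processes (vrjp) with random weights is
closed under restriction to subsets of the vertex set. This is the main theorem
of Disertori, Merkl, and Rolles \cite[Theorem 1.2]{DMR24}, who propose it as a
renormalization step and use it to prove recurrence results on subdivided
graphs. Their proof represents vrjp as a Markov jump process in a random
environment, restricts the Markov process, and then recognizes the new
environment as that of another vrjp.

We show that the random environment can be avoided. The density of a path of
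vrjp is a mixture of exponential functions of the time spent at a given vertex
$v$. The visits to $v$ can therefore be summed out explicitly, and what remains
is the density of a vrjp whose weights have received a random perturbation of
rank one. This perturbation is a step of Gaussian elimination, so iterating it
produces the Schur complement that appears in the theorem.

\subsection{Reinforced processes}

Let $\Lambda$ be a finite set. A \emph{weight matrix} on $\Lambda$ is a
symmetric matrix $W\in[0,\infty)^{\Lambda\times\Lambda}$; positive diagonal
entries are allowed. We call it \emph{connected} if $|\Lambda|\ge2$ and the
edges $\{i,j\}$ with $W_{ij}>0$ form a connected graph on $\Lambda$. Subvectors
and submatrices are written $y_I$ and $W_{IJ}$, the Euclidean inner product is
$\sk{\cdot,\cdot}$, and $1$ also denotes a vector of ones.

Let $W$ be connected. Vrjp with weights $W$ jumps from $i$ to $j$ at rate
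$W_{ij}L_j$, where $L_j-1$ is the time spent at $j$ so far. The
\emph{exchangeable time scale} of Sabot and Tarr\`es \cite{ST15} measures time
by $\sum_i(L_i^2-1)$. This clock runs at speed $2L_i$ while the process is at
$i$. Hence, if $\ell_i=L_i^2-1$ denotes the local time at $i$ in the new scale,
a jump from $i$ to $j$ occurs at rate
\begin{align}
\label{eq:rates}
\frac{W_{ij}}{2}\,\frac{\theta_j}{\theta_i},
\qquad\text{where }\theta_i:=\sqrt{1+\ell_i}.
\end{align}
We always use this time scale. The case $j=i$ is included: self-loops at $i$
occur at rate $W_{ii}/2$, as in \cite[Remark 2.4]{DMR24}. We record the process
by its successive positions $X=(X_n)_{n\in\N_0}$ and the waiting times
$T=(T_n)_{n\in\N_0}$ at these positions. The law of $(X,T)$ with $X_0=\rho$ is
denoted by $P_\rho^{W,\Lambda}$.

\begin{definition}[Restriction and removal of self-loops]
Let $\rho\in J\subseteq\Lambda$, and let $0=\tau_0<\tau_1<\cdots$ enumerate the
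indices $n$ with $X_n\in J$. The restriction to $J$ is
$(X^J,T^J):=(X_{\tau_n},T_{\tau_n})_{n\in\N_0}$. The process
$(X^{\neq},T^{\neq})$ arises from $(X,T)$ by merging each maximal run of equal
positions into one position and adding up the waiting times of the run. Applying
this operation to $(X^J,T^J)$ gives $(X^{J\neq},T^{J\neq})$.
\end{definition}

For any weight matrix $W$ and $\beta\in\R^\Lambda$, put
$H_\beta=H^W_\beta:=2\diag(\beta)-W$, and write $H_\beta>0$ if this matrix is
positive definite. The mixing measure will be
\begin{align}
\label{eq:nu}
\nu^W_\Lambda(d\beta):=\Big(\frac2\pi\Big)^{|\Lambda|/2}1_{\{H_\beta>0\}}
\frac{e^{-\frac12\sk{1,H_\beta1}}}{\sqrt{\det H_\beta}}\,d\beta .
\end{align}
It was introduced by Sabot, Tarr\`es, and Zeng \cite{STZ17}. That it has total
mass one will come out of the proof. Given a partition $\Lambda=I\cup J$ and
$[H_\beta]_{II}>0$, define
\begin{align}
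\label{eq:WJ}
W^J(\beta_I):=W_{JJ}+W_{JI}([H_\beta]_{II})^{-1}W_{IJ}.
\end{align}
The matrices $W^{\neq}$ and $W^{J\neq}(\beta_I)$ are $W$ and $W^J(\beta_I)$
with the diagonal set to zero. For $\rho\in J$, wiring $J$ into $\rho$ gives
the weight matrix $\widehat W$ on $I\cup\{\rho\}$ with
\[
\widehat W_{II}=W_{II},\qquad \widehat W_{I\rho}=W_{IJ}1,\qquad
\widehat W_{\rho\rho}=0 .
\]

\begin{theorem}[Restricted vrjp is a mixture of vrjps, {\cite[Theorem 1.2]{DMR24}}]
\label{thm:main}
\mbox{}\\
Let $W$ be a connected weight matrix on $\Lambda=I\cup J$, where
$I\cap J=\emptyset$, $|J|\ge2$, and $\rho\in J$. Then $W^J(\beta_I)$ is
$\nu_\Lambda^W$-a.s.\ a connected weight matrix, the restrictions are
$P_\rho^{W,\Lambda}$-a.s.\ well-defined, and for every event
$A\subseteq J^{\N_0}\times\R_+^{\N_0}$,
\begin{align}
\label{eq:main}
P_\rho^{W,\Lambda}\big((X^J,T^J)\in A\big)
&=\int P_\rho^{W^J(\beta_I),J}(A)\,\nu_\Lambda^W(d\beta),\\
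\label{eq:main-neq}
P_\rho^{W,\Lambda}\big((X^{J\neq},T^{J\neq})\in A\big)
&=\int P_\rho^{W^{J\neq}(\beta_I),J}(A)\,\nu_\Lambda^W(d\beta).
\end{align}
Both formulas remain true with $\nu^{\widehat W}_{I\cup\{\rho\}}$ in place of
$\nu_\Lambda^W$.
\end{theorem}

The statement in \cite{DMR24} assumes that $W$ has zero diagonal. We drop this
assumption because removing a vertex creates self-loops.

\paragraph{Comparison with the proof of Disertori, Merkl, and Rolles.}
The proof in \cite[Section 2]{DMR24} imports three results: the representation
of vrjp as a mixture of Markov jump processes \cite[Theorem 2]{ST15}, the
description of the environment by $\beta$ \cite[Theorem 3]{STZ17}, and the
marginal and conditional laws of $\beta$ \cite[Lemma 5]{SZ19}. It then derives
the law of a restricted Markov jump process and a restriction property of the
environment, and sums a matrix series by means of the Perron--Frobenius theorem.
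Here the Markov processes, the environment, and the matrix series do not occur.
The properties of $\nu^W_\Lambda$ that we need follow from the same completion
of a square that removes a vertex from the process.

\paragraph{Comparison with other previous work.}
For integer intervals, the restriction property goes back to Davis and Volkov
\cite[Section 3]{DV02}. Several of our ingredients are known, although we prove
all of them. The path density in Lemma \ref{le:density} appears in \cite{ST16}
and in the second proof of \cite[Theorem 3]{STZ17}. Successive elimination of
variables is used to normalize $\nu_\Lambda^W$ in \cite{STZ17} and by Letac and
Weso{\l}owski \cite{LW20}. Lemma \ref{le:elimination} is a special case of
\cite[Lemma 5]{SZ19} together with the classical quotient rule for Schur
complements.

Two earlier arguments are closest to ours. Sabot and Tarr\`es
\cite[Theorem 2.1]{ST24} determine the law of vrjp conditioned on $\beta_I$ by
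comparing path densities, with the help of a multivariate integral identity.
In \cite[Section 4]{DMR24}, spins of the supersymmetric $H^{2|2}$ model are
integrated out one at a time using an inverse Gaussian variable, and the authors
remark that this offers another route to Theorem \ref{thm:main}. Our
contribution is to carry out such a one-vertex step directly on the paths of
vrjp, in Lemmas \ref{le:F} and \ref{le:one-vertex}.

\paragraph{How this paper is organized.}
Section \ref{subsec:density} computes the path density.
Section \ref{subsec:one-vertex} removes one vertex, and
Section \ref{subsec:iteration} iterates this step to prove
Theorem \ref{thm:main}. Appendix \ref{sec:IG} evaluates the one-dimensional
integral on which the argument rests.

\section{Representation as a mixture}

\subsection{Path densities}
\label{subsec:density}

For $\ell\in[0,\infty)^\Lambda$ and $\theta_i=\sqrt{1+\ell_i}$, set
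\begin{align}
\label{eq:F}
F_W(\ell):=e^{-\frac12\sk{\theta,W\theta}+\frac12\sk{1,W1}}
\prod_{i\in\Lambda}\theta_i^{-1}.
\end{align}

\begin{lemma}[Density of a path]
\label{le:density}
Let $W$ be connected and $x_0=\rho,x_1,\dots,x_n\in\Lambda$. Under
$P_\rho^{W,\Lambda}$, on the event $\{X_0=x_0,\dots,X_n=x_n\}$, the vector
$(T_0,\dots,T_{n-1})$ has the Lebesgue density
\begin{align}
\label{eq:density}
p^W(x,t):=\theta_{x_n}F_W(\ell)\prod_{k=0}^{n-1}\frac{W_{x_kx_{k+1}}}{2},
\qquad\text{where }\ell_i=\sum_{k=0}^{n-1}t_k1_{\{x_k=i\}} .
\end{align}
\end{lemma}
\begin{proof}
While the process waits at $i$, only $\theta_i$ changes, at speed
$1/(2\theta_i)$. By \eqref{eq:rates}, the total jump rate is thus the time
derivative of $\frac12\sk{\theta,W\theta}$. This quantity would tend to infinity
during an infinite wait, so all waiting times are a.s.\ finite. Given the past,
a wait at $i$ that changes $(\ell,\theta)$ into $(\tilde\ell,\tilde\theta)$ and
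ends with a jump to $j$ has the density
\[
\frac{W_{ij}}2\,\frac{\tilde\theta_j}{\tilde\theta_i}\,
e^{-\frac12\langle\tilde\theta,W\tilde\theta\rangle+\frac12\sk{\theta,W\theta}}
=\frac{W_{ij}}2\,\frac{\tilde\theta_jF_W(\tilde\ell)}{\theta_iF_W(\ell)} .
\]
The product of these factors along the path telescopes to \eqref{eq:density}.
\end{proof}

These densities determine $P_\rho^{W,\Lambda}$ and show that it depends
measurably on $W$.

\begin{lemma}[Removal of self-loops]
\label{le:loops}
Let $W$ be connected. Under $P_\rho^{W,\Lambda}$, the process
$(X^{\neq},T^{\neq})$ is a.s.\ well-defined and has the law
$P_\rho^{W^{\neq},\Lambda}$.
\end{lemma}
\begin{proof}
Inserting $m$ self-loops into a stay of duration $s$ at $i$ leaves the local
times unchanged and multiplies \eqref{eq:density} by $(W_{ii}/2)^m$. The times
of these loops range over a simplex of volume $s^m/m!$, so summing over all
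insertions gives the factor $e^{W_{ii}s/2}$. Since
$F_W(\ell)\prod_ie^{W_{ii}\ell_i/2}=F_{W^{\neq}}(\ell)$, the first $n$ steps of
$(X^{\neq},T^{\neq})$ have the density $p^{W^{\neq}}$. It has total mass one, so
these steps exist a.s.
\end{proof}

\subsection{Removing one vertex}
\label{subsec:one-vertex}

Let $W$ be any weight matrix, fix $v\in\Lambda$, and put
$K:=\Lambda\setminus\{v\}$. For $b>W_{vv}/2$ and $y\in\R^\Lambda$, set
\begin{align}
\label{eq:Wprime}
h:=2b-W_{vv},\qquad W'=W'(b):=W_{KK}+\frac{W_{Kv}W_{vK}}{h},\qquad
a(y):=\sum_{j\in K}W_{vj}y_j .
\end{align}
Then $W'$ is a weight matrix on $K$. It keeps all edges within $K$ and joins
any two neighbors of $v$, so it is connected if $W$ is connected and $|K|\ge2$.
Completing the square in $y_v$ gives
\begin{align}
\label{eq:square}
2by_v^2-\sk{y,Wy}=\frac{(hy_v-a(y))^2}{h}-\sk{y_K,W'y_K}.
\end{align}
For $\theta\in(0,\infty)^\Lambda$, Lemma \ref{le:IG} and $dh=2\,db$ show that
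\begin{align}
\label{eq:g}
g_\theta(b):=\theta_v\sqrt{\frac{2}{\pi h}}\,
\exp\Big(-\frac{(h\theta_v-a(\theta))^2}{2h}\Big)
\end{align}
is a probability density on $(W_{vv}/2,\infty)$. Let $\mu(db):=g_1(b)\,db$.

\begin{lemma}[Mixture of exponentials]
\label{le:F}
For all $\ell\in[0,\infty)^\Lambda$,
\begin{align}
\label{eq:F-mixture}
F_W(\ell)=\int e^{-b\ell_v}F_{W'(b)}(\ell_K)\,\mu(db).
\end{align}
\end{lemma}
\begin{proof}
Subtract \eqref{eq:square} at $y=1$ from \eqref{eq:square} at $y=\theta$, divide
by two, and exponentiate. As $\theta_v^2-1=\ell_v$, the result can be written as
\[
F_W(\ell)\,g_\theta(b)=e^{-b\ell_v}F_{W'(b)}(\ell_K)\,g_1(b).
\]
Integrate over $b$.
\end{proof}

\begin{lemma}[Restriction to the complement of a vertex]
\label{le:one-vertex}
Let $W$ be connected, $\rho\in K$, and $|K|\ge2$. Then $(X^K,T^K)$ is
$P_\rho^{W,\Lambda}$-a.s.\ well-defined, and
\[
P_\rho^{W,\Lambda}\big((X^K,T^K)\in\cdot\,\big)
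=\int P_\rho^{W'(b),K}(\cdot)\,\mu(db).
\]
\end{lemma}
\begin{proof}
Fix $x_0=\rho,x_1,\dots,x_n\in K$. The restriction $X^K$ begins with these
positions if and only if $X$ begins with
\[
x_0,\underbrace{v,\dots,v}_{m_0},x_1,\ \dots,\ x_{n-1},
\underbrace{v,\dots,v}_{m_{n-1}},x_n
\]
for some, necessarily unique, $m_0,\dots,m_{n-1}\in\N_0$. Call the waiting times
at $x_0,\dots,x_{n-1}$ in this path $t_0,\dots,t_{n-1}$, and those at $v$
$r_1,\dots,r_M$, where $M=\sum_km_k$. Then $\ell_v=r_1+\dots+r_M$, whereas
$\ell_K$ and $\theta_{x_n}$ depend only on $(x,t)$. By \eqref{eq:density} and
\eqref{eq:F-mixture}, the path has the density
\[
\int\theta_{x_n}F_{W'(b)}(\ell_K)\,e^{-b(r_1+\dots+r_M)}
\prod_{k=0}^{n-1}c_{m_k}(x_k,x_{k+1})\,\mu(db),
\]
where $c_0(i,j):=W_{ij}/2$ and $c_m(i,j):=2^{-m-1}W_{iv}W_{vv}^{m-1}W_{vj}$ for
$m\ge1$, with $0^0=1$.

We integrate over $r_1,\dots,r_M$ and sum over $m_0,\dots,m_{n-1}$. All terms are
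nonnegative, so this may be done inside the $\mu$-integral. Each visit to $v$
contributes a factor $1/b$, and because $2b>W_{vv}$,
\[
\sum_{m=0}^\infty\frac{c_m(i,j)}{b^m}
=\frac{W_{ij}}2+\frac{W_{iv}W_{vj}}{4b}\sum_{m=1}^\infty
\Big(\frac{W_{vv}}{2b}\Big)^{m-1}
=\frac{W'_{ij}(b)}{2}.
\]
Thus, on the event $\{\tau_n<\infty\}$, the first $n$ steps of $(X^K,T^K)$ have
the density $\int p^{W'(b)}(x,t)\,\mu(db)$. Its total mass is one, so
$\tau_n<\infty$ a.s., and Lemma \ref{le:density} applied to $W'(b)$ gives the
claim.
\end{proof}

\subsection{Iteration}
\label{subsec:iteration}

It remains to identify the weights obtained by repeating this step. We keep the
notation \eqref{eq:Wprime}, now with $b=\beta_v$.

\begin{lemma}[One step of Gaussian elimination]
\label{le:elimination}
For every weight matrix $W$ and every $v\in\Lambda$,
\begin{align}
\label{eq:factorization}
\nu_\Lambda^W(d\beta)=\mu(d\beta_v)\,\nu_K^{W'(\beta_v)}(d\beta_K),
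\end{align}
where $\nu_\emptyset$ is the unit mass. In particular, $\nu_\Lambda^W$ is a
probability measure. If $\Lambda=I\cup J$ is a partition with $v\in I$, and
$H_\beta>0$, then
\begin{align}
\label{eq:quotient}
W^J(\beta_I)=(W'(\beta_v))^J(\beta_{I\setminus\{v\}}).
\end{align}
\end{lemma}
\begin{proof}
Since $h$ is a diagonal entry of $H_\beta$, both sides of
\eqref{eq:factorization} vanish on $\{h\le0\}$. For $h>0$, let
$H':=H^{W'}_{\beta_K}$. Adding $2\sum_{j\in K}\beta_jy_j^2$ to
\eqref{eq:square} yields
\begin{align}
\label{eq:square-H}
\sk{y,H_\beta y}=h\big(y_v-a(y)/h\big)^2+\sk{y_K,H'y_K}.
\end{align}
The substitution $y_v\mapsto y_v-a(y)/h$ has determinant one. Hence $H_\beta>0$
if and only if $H'>0$, and $\det H_\beta=h\det H'$. Inserting these facts and
\eqref{eq:square-H} at $y=1$ into \eqref{eq:nu} proves
\eqref{eq:factorization}. Total mass one follows by induction on $|\Lambda|$.

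For fixed $y_J$, the form $\sk{y,H_\beta y}$ is minimal at
$y_I=([H_\beta]_{II})^{-1}W_{IJ}y_J$, with the value
$\sk{y_J,(2\diag(\beta_J)-W^J(\beta_I))y_J}$. By \eqref{eq:square-H}, minimizing
first over $y_v$ leaves the same problem for $H'$. The two expressions for the
minimum agree for all $y_J$, which is \eqref{eq:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:main} by induction on $|I|$, together with the assertions
that $(X^J,T^J)$ is well-defined and $W^J(\beta_I)$ is a connected weight
matrix. The case $I=\emptyset$ is trivial. Otherwise, pick $v\in I$. Restricting
to $J$ is the same as restricting first to $K=\Lambda\setminus\{v\}$ and then to
$J$. Lemma \ref{le:one-vertex} and the induction hypothesis for $W'(\beta_v)$
give
\begin{align*}
P_\rho^{W,\Lambda}\big((X^J,T^J)\in A\big)
&=\int P_\rho^{W'(\beta_v),K}\big((X^J,T^J)\in A\big)\,\mu(d\beta_v)\\
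&=\iint P_\rho^{(W'(\beta_v))^J(\beta_{I\setminus\{v\}}),J}(A)\,
\nu_K^{W'(\beta_v)}(d\beta_K)\,\mu(d\beta_v).
\end{align*}
By Lemma \ref{le:elimination}, this is the right-hand side of \eqref{eq:main}.
The same two lemmas carry the other two assertions over from $W'(\beta_v)$ to
$W$. Applying Lemma \ref{le:loops} to $W^J(\beta_I)$ turns \eqref{eq:main} into
\eqref{eq:main-neq}.

Finally, $W$ and $\widehat W$ have the same block $W_{II}$ and the same row sums
$\eta:=W_{IJ}1$ outside this block. It therefore suffices to show that, for any
weight matrix $W$ and any partition $\Lambda=I\cup J$, the law of $\beta_I$
under $\nu_\Lambda^W$ depends only on $(W_{II},\eta)$. We use induction on $|I|$
again, the case $I=\emptyset$ being trivial. Take $v\in I$ and put
$I':=I\setminus\{v\}$. The measure $\mu$ depends only on $W_{vv}$ and
$a(1)=W_{vI'}1+\eta_v$. Moreover,
\[
W'_{I'I'}=W_{I'I'}+\frac{W_{I'v}W_{vI'}}{h}
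\qquad\text{and}\qquad
W'_{I'J}1=\eta_{I'}+\frac{W_{I'v}\,\eta_v}{h}
\]
are functions of $(W_{II},\eta)$ and $\beta_v$. By \eqref{eq:factorization} and
the induction hypothesis, so is the conditional law of $\beta_{I'}$ given
$\beta_v$. This completes the proof.
\end{proof}

\appendix
\section{The inverse Gaussian integral}
\label{sec:IG}

The following identity is classical; see \cite[Lemma 2.1]{LW20}, where the
change of variables behind it is attributed to Boole.

\begin{lemma}[Normalization]
\label{le:IG}
For $c>0$ and $a\ge0$,
\[
\int_0^\infty\frac{c}{\sqrt{2\pi h}}\exp\Big(-\frac{(ch-a)^2}{2h}\Big)\,dh=1 .
\]
\end{lemma}
\begin{proof}
Put $z:=c\sqrt h-a/\sqrt h$, so that the exponent is $-z^2/2$. For $a=0$, the
integral becomes $2\int_0^\infty e^{-z^2/2}\,dz/\sqrt{2\pi}=1$. For $a>0$, the
substitution $h\mapsto a^2/(c^2h)$ changes $z$ into $-z$ and $ch^{-1/2}\,dh$
into $ah^{-3/2}\,dh$. We may thus replace $ch^{-1/2}\,dh$ by the average
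$\frac12(ch^{-1/2}+ah^{-3/2})\,dh=dz$. As $h\mapsto z$ is an increasing
bijection from $(0,\infty)$ to $\R$, the integral equals
$\int_\R e^{-z^2/2}\,dz/\sqrt{2\pi}=1$.
\end{proof}

\end{document}
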